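\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\p}{\mathbf e}
\newcommand{\N}{\mathbf N}
\newcommand{\pa}{\parallel}
\newcommand{\ul}{\underline}
\newcommand{\Op}{\mathrm{Op}_h}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Propagation of polarization for the Stokes system]{Semi-classical propagation of polarization for the Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
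We determine how the whole matrix-valued semi-classical measure of a sequence of Dirichlet Stokes quasi-modes propagates. The polarization obeys an explicit unitary law, with a phase shift at each reflection and a phase given by the curvature along gliding rays. The result holds in every bounded $C^{1,\alpha}$ domain, with no assumption on the order of contact or on the uniqueness of rays. We also prove a converse, and show by an example that the measure need not be a superposition of purely polarized rays.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded connected open set of class $C^{1,\alpha}$, $0<\alpha<1$, with boundary $\Gamma$ and inward unit normal $n$. Let $H$ be the $L^2$ closure of the divergence-free test fields, and let $A$ be the Dirichlet Stokes operator on $H$. By \emph{quasi-modes} we mean fields $u_k\in D(A)$ such that, for some $h_k\to0$,
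\begin{equation}\label{qm}
\left\{\begin{aligned}
&-h_k^2\Delta u_k-u_k+h_k\nabla q_k=f_k\in H,\\
&\dv u_k=0,\qquad u_k|_\Gamma=0,
\end{aligned}\right.
\qquad \|u_k\|_{L^2}=1,\quad \|f_k\|_{L^2}=o(h_k).
\end{equation}
Eigenfunctions are the case $f_k=0$. Extend $u_k$ by zero. A subsequence then has a semi-classical measure $\mu$, with values in nonnegative Hermitian matrices. We write $\mu=Mm$ with $m=\tr\mu$. As we check in Lemma \ref{loc},
\begin{itemize}
\item $m$ is a probability measure on $\Sigma=\overline\Omega\times S^{d-1}$;
\item $M(x,\xi)$ has trace one, and its range lies in $E_\xi=\{\p\in\C^d:\p\cdot\xi=0\}$.
\end{itemize}
Thus $m$ describes the energy and $M$ the polarization.

For the Dirichlet Laplacian, G\'erard and Leichtnam \cite{GL} found a transport equation for the measure, with a source term on the boundary. In smooth domains without contact of infinite order, the measure is invariant under the flow of Melrose and Sj\"ostrand \cite{MS}; see \cite{B}. Burq and Lebeau \cite{BL} obtained propagation theorems for matrix-valued measures of systems of wave equations and applied them to the Lam\'e system. For scalar equations and $C^2$ boundaries, rays may branch. In that setting Burq, Dehman and Le Rousseau \cite{BDLR} proved that the support is a union of rays, and asked for a superposition principle. These works do not cover a pressure term. For \eqref{qm} the closest result is the following one, which is applied to stabilization in \cite{CS}.

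\begin{theorem}[Sun \cite{Sun}]\label{sun}
If $\Gamma$ is $C^\infty$ and has no contact of infinite order with its tangent lines, then the Melrose--Sj\"ostrand flow preserves $\supp\mu$.
\end{theorem}

Sun points out that his argument does not say how $\mu$ itself propagates. We answer this question and remove the hypothesis on contacts.

A \emph{polarized ray} is a generalized billiard trajectory $(x(t),\xi(t))$ together with a unit vector $\p(t)\in E_{\xi(t)}$. The vector is constant in the interior and obeys two rules at the boundary. For a unit tangent vector $\omega$ put
\[
\xi_\theta=\cos\theta\,\omega+\sin\theta\,n,\qquad T_\theta=-\sin\theta\,\omega+\cos\theta\,n .
\]
At a reflection $\xi_{-\theta}\mapsto\xi_\theta$, $0<\theta\le\pi/2$, the vector $\p$ is replaced by $R\p$, where
\begin{equation}\label{refl}
R\,T_{-\theta}=e^{-2i\theta}\,T_\theta,\qquad R=\mathrm{Id}\ \text{ on }\{\omega,n\}^\perp .
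\end{equation}
At normal incidence $R$ is the identity, whatever the choice of $\omega$. When the ray glides with $\dot\xi=\kappa n$,
\begin{equation}\label{glide}
\dot\p=-\kappa\,(\p\cdot n)\,(\xi+i\,n).
\end{equation}
The term in $\xi$ keeps $\p$ transverse, and the term in $n$ gives the normal component a phase. Definition \ref{ray} gives the precise meaning for $C^{1,\alpha}$ boundaries.

Let $S_\xi$ be the unit sphere of $E_\xi$, with its uniform probability $d\p$. We lift $\mu$ to the probability measure
\begin{equation}\label{lift}
d\mu^\sharp(x,\xi,\p)=(d-1)\,\langle M(x,\xi)\p,\p\rangle\,d\p\,dm(x,\xi).
\end{equation}
A Hermitian matrix is determined by its quadratic form, so $\mu^\sharp$ determines $\mu$. Here is our main result.

\begin{theorem}\label{main}
Let $\Omega$ be a bounded $C^{1,\alpha}$ domain and let $\mu$ be a semi-classical measure of quasi-modes \eqref{qm}. There is a probability measure $\PP$ on polarized rays under which $(x(t),\xi(t),\p(t))$ has law $\mu^\sharp$ for every $t\in\R$.
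\end{theorem}

Along a given ray, $\p(0)\mapsto\p(t)$ is a unitary map $U_t:E_{\xi(0)}\to E_{\xi(t)}$.

\begin{corollary}\label{cor}
\begin{enumerate}
\item The support of $\mu$ is a union of rays.
\item Suppose that $m$-almost every $\rho\in\Sigma$ is the state at time $0$ of only one ray, denoted $t\mapsto\Phi_t\rho$. Then for every $t$,
\begin{equation}\label{law}
(\Phi_t)_*m=m,\qquad M(\Phi_t\rho)=U_t(\rho)M(\rho)U_t(\rho)^*\quad\text{for $m$-a.e. }\rho .
\end{equation}
\item Under the assumptions of Theorem \ref{sun}, \eqref{law} holds and $\Phi_t$ is the Melrose--Sj\"ostrand flow.
\end{enumerate}
\end{corollary}

Two further results show how far one can go. First, when rays are unique there is no further closed convex constraint on $\mu$. Let $\mathcal M$ be the set of matrix measures with the two properties listed after \eqref{qm}, with the weak-$*$ topology. Let $\mathcal Q\subset\mathcal M$ consist of the measures of quasi-modes, and $\mathcal I\subset\mathcal M$ of those satisfying the conclusion of Theorem \ref{main}.

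\begin{theorem}\label{converse}
Suppose that every ray is determined by its state at time $0$. Then $\mathcal I$ is the closed convex hull of $\mathcal Q$, and every extreme point of $\mathcal I$ is the measure of a sequence of quasi-modes.
\end{theorem}

Second, one might hope to dispense with the lift and to find a probability on polarized rays such that
\begin{equation}\label{pure}
\mu=\int \p(t)\p(t)^*\,\delta_{(x(t),\xi(t))}\,d\PP\qquad\text{for every }t .
\end{equation}
When rays are unique this follows from \eqref{law} by diagonalizing $M$. In general it is false.

\begin{theorem}\label{counter}
For every $d\ge4$ there are a bounded domain, of class $C^{1,\alpha}$ for all $\alpha<1$, and quasi-modes whose measure has no representation \eqref{pure}.
\end{theorem}

In the example the boundary is $C^\infty$ where the rays merge and split. The limited regularity comes from four mirrors which send the beams back. We do not know whether \eqref{pure} can fail when $d=3$ or when all of $\Gamma$ is smooth, nor whether Theorem \ref{main} holds in every $C^1$ domain.

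The proof of Theorem \ref{main} has three parts. We first bound the traction on $\Gamma$, in the spirit of the Rellich estimates of \cite{FKV}, and then the velocity in a layer of width $h$. Next we compute the boundary term of a commutator identity on $\R^d$, as \cite{GL} does for the Laplacian. We use an operator-valued measure in the sense of G\'erard \cite{G}, which reduces the computation to an ordinary differential system in the normal variable. The elliptic, hyperbolic and glancing regions are handled together, and the pressure yields one linear relation which is responsible for \eqref{refl} and \eqref{glide}. Finally, the lift turns the matrix transport equation into a scalar one, which we integrate with Smirnov's decomposition theorem \cite{Sm}.

The density in \eqref{lift} is the Berezin--Husimi symbol of $M$. A related passage from matrices to functions is used in \cite{BG} for smooth flows without boundary. For superposition principles see Ambrosio \cite{Am}, and \cite{ARS} for singular fluxes and curves with jumps.

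\section{Preliminary}

\subsection{Notations}
The product $v\cdot w$ is bilinear, $\langle v,w\rangle=v\cdot\bar w$, and $(\cdot|\cdot)$ is the $L^2$ product. Repeated indices are summed. We write $y(x)=\mathrm{dist}(x,\Gamma)$, $\ul v$ for the extension of $v$ by zero, $\delta_\Gamma$ for surface measure, and $\Pi_\xi$ for the orthogonal projection on $E_\xi$. The index $k$ is usually omitted. The regions $\mathcal E,\mathcal H,\mathcal G$ consist of the tangent vectors $\xi_\pa$ to $\Gamma$ with $|\xi_\pa|>1$, $<1$, $=1$ respectively.

\subsection{Geometric preliminaries}
We describe rays by a measure differential equation, as is customary in impact mechanics \cite{Sch}.

\begin{definition}\label{ray}
A ray is a right-continuous map $(x,\xi):\R\to\Sigma$ such that
\[
dx=\xi\,dt,\qquad d\xi=n(x)\,\lambda
\]
for a Radon measure $\lambda\ge0$ carried by $\{t:x(t)\in\Gamma\}$. It is polarized by $\p(t)\in S_{\xi(t)}$ if $\p$ is right-continuous and locally of bounded variation, jumps only when $\xi$ does and then according to \eqref{refl}, and the non-atomic parts of $d\p$ and $\lambda$ satisfy
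\begin{equation}\label{cont}
(d\p)^c=-(\p\cdot n)(\xi+in)\,\lambda^c .
\end{equation}
\end{definition}

Since $|\xi|=1$, every jump is a specular reflection. Since $x$ stays in $\overline\Omega$, at each contact time we have
\begin{equation}\label{contact}
\xi(t^-)\cdot n\le0\le\xi(t)\cdot n .
\end{equation}
Left limits are counted as points of the ray. A probability on polarized rays is a probability on the standard Borel space of right-continuous paths with left limits, concentrated on polarized rays.

The two rules can be written as $d\p=K\,\p(t^-)$, where the matrix measure $K$ has atoms $(R-\mathrm{Id})\Pi_{\xi(t^-)}$ and satisfies $|K|\le C\lambda$. This linear equation has a unique forward solution, by Picard iteration. The product rule shows that it preserves the condition $\p\cdot\xi=0$, and then $|\p|$. This defines the unitary maps $U_t$, and their inverses give the backward solution.

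Near a $C^2$ boundary put $\kappa=-\nabla^2y(\xi,\xi)$. On $\mathcal G$ this is the normal curvature, equal to $1$ for the unit ball.

\begin{lemma}\label{geom}
\begin{enumerate}
\item Let $F\subset\Sigma$ be closed. The union of the rays contained in $F$ is closed.
\item If $\Gamma$ is $C^2$, then $\lambda^c=\kappa\mathbf 1_{\{(x,\xi)\in\mathcal G\}}\,dt$, so that \eqref{cont} is \eqref{glide}.
\item If $\Gamma$ is $C^\infty$, every ray is a generalized bicharacteristic of $(|\xi|^2-1)/2$ in the sense of \cite[Definition 24.3.7]{Ho}.
\end{enumerate}
\end{lemma}
The proof is in Appendix A.

\subsection{Definition of the measure}
We use the Weyl quantization $\Op$ on $\R^d$. A bounded sequence $u_k$ has measure $\mu$ if
\[
(\Op(a)\ul u_k|\ul u_k)\to\langle\mu,a\rangle:=\int\tr(a\,d\mu)
\]
for all matrix symbols $a\in C_c^\infty(\R^{2d})$; see \cite{GL,B}. The measure used in \cite{Sun} is the image of $\mu$ under the map which forgets $\xi\cdot n$ over $\Gamma$. Nothing is lost in this map: a ray has only countably many jumps, so by Theorem \ref{main} the measure $m$ does not charge the transversal directions over $\Gamma$.

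\section{A priori information about the solutions}

We work with the evolution equation, which contains the case of quasi-modes. Let $0<h\le1$, and let $H_h$ be the span of the eigenfunctions of $A$ with eigenvalue at most $2h^{-2}$. For $u^0\in H_h$ with $\|u^0\|\le1$ put
\begin{equation}\label{evol}
u(t)=e^{-it(h^2A-1)/2h}u^0,\qquad f=(h^2A-1)u=2ih\,\partial_tu .
\end{equation}
Then $\|u\|,\|f\|\le1$ and $\|h\nabla u\|\le\sqrt2$. Note that $f$ is itself a solution of the form \eqref{evol}. We have
\begin{equation}\label{stokes}
-h^2\Delta u-u+h\nabla q=f,
\end{equation}
where $q$ is harmonic, and we normalize $\int_\Gamma q=0$.

In a $C^{1,\alpha}$ domain, Stokes eigenfunctions belong to $C^{1,\alpha}(\overline\Omega)$ and their pressures to $C^{0,\alpha}(\overline\Omega)$, by the $W^{1,p}$ and Schauder theories \cite{GSS,CD}. They are smooth inside. The integrations by parts below are therefore justified by exhausting $\Omega$ from within. Set
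\[
g=h\partial_nu|_\Gamma,\qquad \tau=q|_\Gamma\,n-g .
\]
The conditions $\dv u=0$ and $u|_\Gamma=0$ give $g\cdot n=0$. On $\R^d$ we have
\begin{equation}\label{jump}
(-h^2\Delta-1)\ul u+h\nabla\ul q=\ul f+h\tau\delta_\Gamma,\qquad \dv\ul u=0 .
\end{equation}
Throughout, $I$ is a compact time interval. Constants may depend on $I$ and $\Omega$, but not on $h$ or $u^0$.

\subsection{Information about the traction}

\begin{lemma}\label{press}
At each time, $\|q\|_{L^2(\Gamma)}\le C\|g\|_{L^2(\Gamma)}$, and $\int_{\Omega\cap\{y<\epsilon\}}|q|^2\le C\epsilon\|g\|^2_{L^2(\Gamma)}$ for all $\epsilon>0$.
\end{lemma}
\begin{proof}
Let $\psi\in C^1(\overline\Omega)$ be harmonic with $\partial_n\psi=q$ on $\Gamma$. The Rellich inequality \cite{JK} states that $\|\nabla\psi\|_{L^2(\Gamma)}\le C\|q\|_{L^2(\Gamma)}$. Pair \eqref{stokes} with $\nabla\psi$. The terms in $u$ and $f$ vanish, as both lie in $H$. In Green's formula for $\Delta u$, the boundary term containing $u\,\nabla^2\psi$ disappears, because $u=O(y)$ and $\nabla^2\psi=o(1/y)$. What remains is
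\[
\int_\Gamma|q|^2=\int_\Gamma g\cdot\nabla\bar\psi ,
\]
which gives the first bound. The second follows from Dahlberg's estimate \cite{D}: the nontangential maximal function of a harmonic function is bounded in $L^2(\Gamma)$ by its boundary values.
\end{proof}

Let $X$ be a smooth real vector field, $w$ a smooth real function, and $L=X\cdot\nabla+\frac12\dv X$. Pairing \eqref{stokes} with $X\cdot\nabla u+\frac12wu$ gives
\begin{equation}\label{mult}
\begin{split}
&\frac12\int_\Gamma(X\cdot n)|g|^2+h^2\re\int_\Omega\Big(\partial_iX_j\,\partial_iu\cdot\partial_j\bar u+\frac12\partial_jw\,\partial_ju\cdot\bar u\Big)\\
&\qquad+\frac12\int_\Omega(w-\dv X)\big(|h\nabla u|^2-|u|^2-\re f\cdot\bar u\big)\\
&=\re\int_\Omega hq\Big(\partial_iX_j\,\partial_j\bar u_i+\frac12\nabla w\cdot\bar u\Big)+\re(f|Lu).
\end{split}
\end{equation}
The pressure leaves no boundary term since $g\cdot n=0$. As $L$ is skew-symmetric on $H^1_0$, we have $\re(f|Lu)=\frac d{dt}\re(iu|hX\cdot\nabla u)$. Hence
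\begin{equation}\label{time}
\Big|\int_I\re(f|Lu)\,dt\Big|\le C\|X\|_{L^\infty}.
\end{equation}

\begin{lemma}\label{traction}
$\|\tau\|_{L^2(I\times\Gamma)}\le C$, and $\|\tau(t)\|^2_{L^2(\Gamma)}\le C(1+h^{-1}\|f(0)\|)$ for every $t$.
\end{lemma}
\begin{proof}
Take a fixed $X$ with $X\cdot n\ge\frac12$, and $w=\dv X$. By \eqref{mult} and Lemma \ref{press}, $\frac14\|g\|^2\le C+C\|g\|+\re(f|Lu)$. Now use \eqref{time}, or the bound $\|Lu\|\le C/h$.
\end{proof}

If $\|u_k\|=1$ and $\|(h_k^2A-1)u_k\|\to0$, a spectral projection changes $u_k$ by $o(1)$ and arranges that
\begin{equation}\label{window}
u_k\in\mathrm{Ran}\,\mathbf 1_{[1-\epsilon_k,1+\epsilon_k]}(h_k^2A),\qquad\epsilon_k\to0 .
\end{equation}
This affects neither the measure of $u_k$ nor that of its evolution.

\begin{lemma}\label{loc}
Every measure of such a sequence belongs to $\mathcal M$.
\end{lemma}
\begin{proof}
The functions $\ul u$ are supported in $\overline\Omega$ and $h\nabla\ul u$ is bounded, so the total mass is one. From $\dv\ul u=0$ we get $\mu\xi=0$. The trace inequality and Lemma \ref{traction} give, in the semi-classical Sobolev norm, $\|h\tau\delta_\Gamma\|_{H_h^{-1}}\le Ch^{1/2}\|\tau\|_{L^2(\Gamma)}\to0$. Applying the Leray projector of $\R^d$ to \eqref{jump}, we find $(-h^2\Delta-1)\ul u\to0$ in $H_h^{-1}$. Thus $|\xi|=1$ on $\supp\mu$.
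\end{proof}

\subsection{Information about the boundary layer}
Fix an integer $N\ge2/\alpha$ and put
\[
[v]^2=\frac1h\int_I\int_\Omega\Big(1+\frac yh\Big)^{-N-3}|v|^2\,dx\,dt .
\]

\begin{proposition}\label{layer}
$[u]+[q]\le C$ and $[f]\le C\|f(0)\|$.
\end{proposition}
\begin{proof}
In Appendix B we construct $r=r_h\in C^\infty(\overline\Omega)$ with
\begin{equation}\label{weight}
r\asymp h+y,\qquad|\nabla r|^2=1+O(r^\alpha),\qquad\nabla^2r=O(r^{\alpha-1}).
\end{equation}
Take $X=-(h/r)^N\nabla r$, $w=Nh^Nr^{-N-1}$ and $\beta=wr^\alpha$. Then $X$ is bounded and
\[
\partial_iX_j=w\,\partial_ir\,\partial_jr+O(\beta),\quad w-\dv X=O(\beta),\quad\nabla w=-(N+1)wr^{-1}\nabla r .
\]
Norms and integrals are now over $I\times\Omega$. Summing Lemma \ref{press} over dyadic layers and using Lemma \ref{traction}, we get $[q]\le C\|w^{1/2}q\|\le C$. Put
\[
Z_0=w^{1/2}\frac hr\,u,\qquad Z_1=w^{1/2}h\,\nabla r\cdot\nabla u,\qquad B=\int\beta\big(|u|^2+|h\nabla u|^2+|f|^2\big),
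\]
so that $\|Z_0\|\asymp[u]$. From \eqref{mult}, \eqref{time} and Lemma \ref{traction},
\begin{equation}\label{Z}
\|Z_1\|^2-\tfrac{N+1}2\re(Z_1|Z_0)\le C\big(1+B+\|Z_0\|+\|Z_1\|\big).
\end{equation}
Integrating $\dv(h^2wr^{-1}|u|^2\nabla r)$ gives $2\re(Z_1|Z_0)=(N+2)\|Z_0\|^2+O(B)$. The left side of \eqref{Z} therefore equals
\[
\big\|Z_1-\tfrac{N+2}2Z_0\big\|^2+\tfrac{N+2}4\|Z_0\|^2+O(B).
\]
It follows that $[u]^2\le C(1+B)$.

To estimate $B$, pair \eqref{stokes} with $\beta u$. Since $|h\nabla\beta|\le C\beta$, this yields
\[
B\le C\int\beta\big(|u|^2+|f|^2+|q|^2\big).
\]
For every $\delta>0$ we have $\beta\le\delta w(h/r)^2+C_\delta$. Indeed, the first term suffices where $r^{2+\alpha}\le\delta h^2$. Elsewhere $\beta\le C_\delta h^{(N\alpha-2+2\alpha)/(2+\alpha)}\le C_\delta$. Consequently
\[
[u]^2\le C\delta\big([u]^2+[f]^2\big)+C_\delta .
\]
Let $\Lambda_h<\infty$ be the supremum of $[u]^2$ over the unit ball of $H_h$. Since $f$ is one of the solutions considered, $\Lambda_h\le2C\delta\Lambda_h+C_\delta$. For small $\delta$ this gives $\Lambda_h\le C$, which contains the assertions on $u$ and $f$.
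\end{proof}

\section{Main steps of the proof}

We prove a time-dependent form of Theorem \ref{main}. Let $\mathcal R$ be the map which reflects a state $(x,\xi,\p)$ according to \eqref{refl} when $x\in\Gamma$ and $\xi\cdot n<0$, and fixes all other states.

\begin{theorem}\label{egorov}
Let $\|u_k^0\|=1$ and $\|(h_k^2A-1)u_k^0\|\to0$, and define $u_k(t)$ by \eqref{evol}. Along a subsequence, $u_k(t)$ has a measure $\mu_t$ for every $t$. There is a probability on polarized rays whose law at time $t$ is $\mathcal R_*\mu_t^\sharp$ for every $t$, and is $\mu_t^\sharp$ for almost every $t$.
\end{theorem}

The theorem is the conjunction of two propositions. Call a Hermitian symbol $a\in C_c^\infty(\R_t\times\R^d\times(\R^d\setminus0))$ \emph{admissible} if $a\xi=0$. Let $\mathcal B$ be the set of $(x,\xi_\pa,\tau)$ with $(x,\xi_\pa)\in\mathcal H\cup\mathcal G$, $\tau\in\C^d$, $|\tau|=1$, and
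\begin{equation}\label{relation}
\xi_\pa\cdot\tau=i\,|\xi_\pa|\;n\cdot\tau .
\end{equation}
Put $\eta_0=(1-|\xi_\pa|^2)^{1/2}$ and
\[
\mathcal Da=\frac{a(t,x,\xi_\pa+\eta_0n)-a(t,x,\xi_\pa-\eta_0n)}{2\eta_0},
\]
with the value $n\cdot\partial_\xi a$ when $\eta_0=0$. The first step is the transport equation.

\begin{proposition}\label{transport}
Along a subsequence, $u_k(t)$ has a measure $\mu_t\in\mathcal M$ for every $t$. For each $I=[t_0,t_1]$ there is a finite measure $\nu\ge0$ on $I\times\mathcal B$ such that, for all admissible $a$,
\begin{equation}\label{tr}
\Big[\langle\mu_t,a(t)\rangle\Big]_{t_0}^{t_1}=\int_I\langle\mu_t,(\partial_t+\xi\cdot\partial_x)a\rangle\,dt+\int\langle(\mathcal Da)\tau,\tau\rangle\,d\nu .
\end{equation}
\end{proposition}

The second step is to integrate it.

\begin{proposition}\label{super}
Every Borel family $\mu_t\in\mathcal M$ satisfying \eqref{tr} on all intervals has the representation stated in Theorem \ref{egorov}.
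\end{proposition}

These are proved in Sections 5 and 6. We first draw the consequences.

\begin{proof}[Proof of Theorem \ref{main}]
For quasi-modes, $\|u_k(t)-u_k\|\le|t|\,\|f_k\|/2h_k\to0$, so $\mu_t=\mu$. The law at time $t$ is $\mu^\sharp$ for almost every $t$, hence for every $t$ by right-continuity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Write $\rho(t)=(x(t),\xi(t))$, whose law is $m$. Almost every ray lies in $\supp m$ at rational times, hence at all times. The points $\rho(0)$ of such rays are dense in $\supp m$, and Lemma \ref{geom}(1) gives the first assertion.

For the second, fix $t$. Almost surely each of $\rho(0)$ and $\rho(t)$ determines the whole ray. By disintegration, the ray and $U_t$ are then measurable functions of either one. In particular $(\Phi_t)_*m=m$, and conditioning on $\rho(0)$ is the same as conditioning on $\rho(t)$. The conditional density of $\p(0)$ is $(d-1)\langle M(\rho(0))\p,\p\rangle$. Since $U_t$ is unitary, that of $\p(t)=U_t\p(0)$ is $(d-1)\langle U_tM(\rho(0))U_t^*\p,\p\rangle$. It also equals $(d-1)\langle M(\rho(t))\p,\p\rangle$, which proves \eqref{law}.

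The third assertion follows from Lemma \ref{geom}(3), because generalized bicharacteristics are unique when there is no contact of infinite order \cite[Corollary 24.3.10]{Ho}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
The set $\mathcal Q$ is compact by a diagonal argument, $\mathcal I$ is convex, and $\mathcal Q\subset\mathcal I$. For $x^0\in\Omega$, $|\xi^0|=1$, $\p\in S_{\xi^0}$ and $\varphi\in C_c^\infty$ of $L^2$ norm one, the field
\[
u_i=-ih\,\partial_j\Big[(\p_i\xi^0_j-\xi^0_i\p_j)\,h^{-d/4}\varphi\Big(\frac{x-x^0}{\sqrt h}\Big)e^{ix\cdot\xi^0/h}\Big]
\]
is divergence-free, satisfies $(h^2A-1)u=O(\sqrt h)$, and has measure $\p\p^*\delta_{(x^0,\xi^0)}$. Taking finite sums and a diagonal sequence, we see that every $\mu\in\mathcal M$ is the measure of data $u^0_k$ satisfying \eqref{window}.

Let $\mu\in\mathcal I$. Then $\mathcal R_*\mu^\sharp=\mu^\sharp$ by \eqref{contact}. Since rays are unique, a probability on polarized rays is determined by its law at time $0$. Theorem \ref{egorov} thus gives $\mu_t=\mu$ for almost every $t$. By another diagonal argument, any limit of elements of $\mathcal I$ also admits solutions with this last property, and so belongs to $\mathcal I$. Hence $\mathcal I$ is closed.

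Let $a\in C_c^\infty$ be Hermitian, $c=\max_{\mathcal Q}\langle\cdot,a\rangle$ and $\epsilon>0$. There is $\delta>0$ such that
\begin{equation}\label{upper}
(\Op(a)\ul v|\ul v)\le(c+\epsilon)\|v\|^2
\end{equation}
whenever $h<\delta$ and the spectrum of $v$ for $h^2A$ lies in an interval of length at most $\delta h$ inside $[1-\delta,1+\delta]$. Otherwise, letting $\delta\to0$ and multiplying $h$ by a factor tending to one, we would obtain quasi-modes contradicting the choice of $c$.

Take $\chi\in\mathcal S(\R)$ with $\|\chi\|_{L^2}=1$ and $\supp\hat\chi\subset[-\delta/4,\delta/4]$. For large $k$, \eqref{upper} applies to each $v_\sigma=\int e^{i\sigma t}\chi(t)u_k(t)\,dt$. Integrating in $\sigma$ and using Plancherel's formula,
\[
\int|\chi(t)|^2(\Op(a)\ul u_k(t)|\ul u_k(t))\,dt\le c+\epsilon .
\]
The left side tends to $\langle\mu,a\rangle$. By the Hahn--Banach theorem, $\mu$ is in the closed convex hull of $\mathcal Q$. The statement on extreme points follows from Milman's converse to the Krein--Milman theorem.
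\end{proof}

\section{Near $\mathcal E$, $\mathcal H$ and $\mathcal G$}

We prove Proposition \ref{transport}, assuming as we may that the data satisfy \eqref{window}. For admissible $a$, equations \eqref{evol} and \eqref{jump} give
\begin{equation}\label{comm}
\begin{split}
\frac d{dt}(\Op(a)\ul u|\ul u)={}&\big(\Op(\partial_ta+\xi\cdot\partial_xa)\ul u\big|\ul u\big)\\
&+\im(\dv\Op(a)\ul u|\ul q)+\im(\Op(a)\ul u|\tau)_{L^2(\Gamma)} .
\end{split}
\end{equation}
Since $\xi_ia_{ij}=0$, we have $\dv\Op(a)=\Op(b)$ with $b_j=\frac12\partial_{x_i}a_{ij}$, which vanishes near $\xi=0$. Split $q$ with a smooth cutoff at distance $\epsilon$ from $\Gamma$. By Lemmas \ref{press} and \ref{traction}, the part near $\Gamma$ is $O(\epsilon^{1/2})$ in $L^2(I\times\Omega)$. The other part is bounded in $L^2(I;H^1)$, because $q$ is harmonic. Thus $\|\Op(b)^*\ul q\|_{L^2(I\times\R^d)}\le C\epsilon^{1/2}+C_\epsilon h$, and the second term of \eqref{comm} tends to zero in $L^1(I)$. It remains to study the last term.

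\subsection{Normal profiles}
In a boundary chart, after a rotation, $\Omega=\{x_d>\phi(x')\}$ with $\phi\in C_c^{1,\alpha}(\R^{d-1})$. Let $\chi$ be a cutoff supported in the chart and equal to one on an open set $O$. Put
\[
p=(x',\phi(x')),\qquad\N=(-\nabla\phi(x'),1)=|\N|\,n,\qquad\xi(\sigma)=(\zeta,0)+\sigma\N .
\]
The profile of a function $v$ is $\tilde v(t,x',s)=(\chi\ul v)(t,x',\phi(x')+hs)$. We view it as a function of $(t,x')$ with values in
\[
\mathsf K=L^2\big((0,\infty),(1+s)^{-N-3}ds\big).
\]
Its $L^2$ norm is at most $C[v]$. Similarly $\tilde\tau(t,x')=(\chi\tau)(t,p)$.

Let $b\in C_c^\infty(\R\times O\times\R^d)$. For a tempered distribution $W$ on $\R$, with $\hat W(\sigma)=\int e^{-is\sigma}W(s)\,ds$, set
\[
\ell_b(t,x',\zeta)W=\frac1{2\pi}\int b(t,p,\xi(\sigma))\,\hat W(\sigma)\,d\sigma,\qquad\ell_b^0=|\N|\,\ell_b\delta_0 .
\]
Elements of $\mathsf K$ are extended by zero to $s<0$.

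By a \emph{tangential symbol} we mean a compactly supported function $\ell(t,x',\zeta)$, with values in the dual of a separable Hilbert space, which is continuous together with all its $\zeta$-derivatives. Both $\ell_b$ and $\ell^0_b$ are of this kind. By Schur's test, the left quantization $\ell(t,x',hD')$ is bounded on $L^2$ by $C\max_{|\gamma|\le d}\sup\|\partial_\zeta^\gamma\ell\|$, where $C$ depends only on the support.

\begin{lemma}\label{trace}
In $L^2(I\times\R^{d-1})$,
\begin{align*}
(\Op(b)\ul v)(p)&=\ell_b(t,x',hD')\tilde v+O(h^\alpha)[v],\\
(\Op(b)(h\tau\delta_\Gamma))(p)&=\ell^0_b(t,x',hD')\tilde\tau+O(h^\alpha)\|\tau\|_{L^2(I\times\Gamma)}.
\end{align*}
\end{lemma}
\begin{proof}
Let $k(x,z)=(2\pi)^{-d}\int e^{-iz\cdot\xi}b(t,x,\xi)\,d\xi$, which is a Schwartz function. Then
\[
(\Op(b)\ul v)(p)=\int k(p+hz/2,z)\,\ul v(p+hz)\,dz .
\]
Replacing $v$ by $\chi v$ costs $O(h^\infty)[v]$. Substitute $p+hz=(x'+hz',\phi(x'+hz')+hs)$. The Jacobian of $(z',s)\mapsto z$ is one, and
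\[
z_d=s+O(|z'|),\qquad z_d=s+\nabla\phi(x')\cdot z'+O(h^\alpha|z'|^{1+\alpha}).
\]
So the kernel differs from $k(p,(z',s+\nabla\phi(x')\cdot z'))$ by $O(h^\alpha(1+|z'|+s)^{-\infty})$. By Minkowski's inequality this difference contributes $O(h^\alpha)[v]$. The new kernel, integrated against $\tilde v(t,x'+hz',s)$, gives $\ell_b(t,x',hD')\tilde v$ by Fourier inversion. The second formula is the same computation at $s=0$, the surface element being $|\N|\,dx'$.
\end{proof}

By Lemma \ref{trace}, Lemma \ref{traction} and Proposition \ref{layer}, the right side of \eqref{comm} is bounded in $L^1(I)$. Helly's theorem gives a subsequence along which $(\Op(a)\ul u(t)|\ul u(t))$ converges for all $t$ and all $a$ in a countable dense set of admissible symbols. These symbols separate the points of $\mathcal M$. By Lemma \ref{loc}, $\mu_t$ therefore exists for every $t$, and it is Borel in $t$. Later extractions do not change it.

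The triples $Y_k=(\tilde u,\tilde q,\tilde\tau)$ are bounded in $L^2(I\times\R^{d-1};\mathsf H)$, where $\mathsf H=\mathsf K^d\oplus\mathsf K\oplus\C^d$.

\begin{lemma}\label{opval}
After extraction there are a $\sigma$-finite measure space $(\mathcal X,\varrho)$, a measurable map $(t,x',\zeta):\mathcal X\to I\times\R^{2d-2}$, and $Y\in L^2(\varrho;\mathsf H)$ such that
\[
\big(\ell(t,x',hD')Y_k\,\big|\,\ell'(t,x',hD')Y_k\big)\to\int\ell Y\;\overline{\ell'Y}\,d\varrho
\]
whenever $\ell$ is a tangential symbol and $\ell'$ is a tangential symbol or a constant functional.
\end{lemma}
\begin{proof}
Expand $Y_k$ in an orthonormal basis $(\mathsf b_j)$. Extract joint semi-classical measures $\varrho_{ij}$ of the coordinates, with $t$ as a parameter. They form a nonnegative matrix with finite trace $\varrho_0$. Its density with respect to $\varrho_0$ is a nonnegative operator $\mathsf M$ of trace one. Let $\varrho$ be the product of $\varrho_0$ and the counting measure in $j$, and let $Y=\mathsf M^{1/2}\mathsf b_j$. The formula holds for smooth symbols involving finitely many coordinates. It extends by density, thanks to the uniform operator bound above.
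\end{proof}

\subsection{The system in the normal variable}
Write $Y=(W,Q,\tau)$. Apply a scalar $\Op(b)$ to \eqref{jump} and restrict to $\Gamma$. The composition of $\Op(b)$ with $h\partial_j$ has symbol $i\xi_jb-\frac h2\partial_{x_j}b$, and $[f]\to0$. Lemmas \ref{trace} and \ref{opval} thus give, $\varrho$-almost everywhere,
\[
\ell_{b(|\xi|^2-1)}W+\ell_{ib\xi}Q=\ell_b^0\tau,\qquad\ell_{b\xi_j}W_j=0 .
\]
Let $b$ run through a countable dense set. At almost every point with $p\in O$ we obtain, with $\xi=\xi(\sigma)$,
\begin{equation}\label{ode}
(\xi\cdot\xi-1)\hat W+i\xi\hat Q=|\N|\tau,\qquad\xi\cdot\hat W=0 .
\end{equation}
This is a constant coefficient differential system for $W$ and $Q$, which are tempered and supported in $s\ge0$. So $\hat W$ and $\hat Q$ are holomorphic in $\im\sigma<0$, and \eqref{ode} holds there too.

Write $\xi(\sigma)=\xi_\pa+\eta n$, so that $d\eta=|\N|\,d\sigma$. Multiplying \eqref{ode} by $\xi$ gives
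\[
i(\eta^2+|\xi_\pa|^2)\hat Q=|\N|\;\xi\cdot\tau .
\]
If $\xi_\pa\ne0$, evaluation at $\eta=-i|\xi_\pa|$ proves \eqref{relation}. If $\xi_\pa=0$, that relation is trivial.

Put $r_0=1-|\xi_\pa|^2$. Eliminating $\hat Q$, we find
\[
\hat W=\frac{|\N|}{\eta^2-r_0}\Big(\tau-\frac{\xi\cdot\tau}{\xi\cdot\xi}\,\xi\Big)\qquad(\im\eta<0).
\]
Let $a$ be admissible and supported over $O$. The last factor is analytic near the support of $a$, and $a\xi=0$. Passing to boundary values, we get
\[
\langle\ell_aW,\tau\rangle=\frac1{2\pi}\int\frac{G(\eta)\,d\eta}{(\eta-i0)^2-r_0},\qquad G(\eta)=\langle a(t,p,\xi_\pa+\eta n)\tau,\tau\rangle\in\R .
\]
Since $\im(\eta-i0)^{-1}=\pi\delta_0$,
\begin{equation}\label{three}
\im\langle\ell_aW,\tau\rangle=
\begin{cases}
0&\text{on }\mathcal E,\\
\big(G(\eta_0)-G(-\eta_0)\big)/4\eta_0&\text{on }\mathcal H,\\
G'(0)/2&\text{on }\mathcal G.
\end{cases}
\end{equation}

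\begin{proof}[End of the proof of Proposition \ref{transport}]
Take cutoffs $\chi_j\ge0$, supported in sets $O_j$ as above, with $\sum\chi_j=1$ near $\Gamma$. The symbol $(1-\sum\chi_j)a$ contributes $O(h^\infty)$ to the last term of \eqref{comm}. By Lemmas \ref{trace} and \ref{opval}, the integral of that term over $I$ converges to
\[
\sum_j\int\chi_j(p)\,|\N|\,\im\langle\ell_aW,\tau\rangle\,d\varrho_j .
\]
Let $\nu$ be the sum of the images of $\frac12\chi_j|\N||\tau|^2\mathbf 1_{\{r_0\ge0\}}\varrho_j$ under $(t,p,\xi_\pa,\tau/|\tau|)$. It is finite and independent of $a$, and \eqref{three} gives \eqref{tr}.
\end{proof}

\section{From the transport equation to polarized rays}

We now prove Proposition \ref{super}. We use the following result \cite[Theorem C]{Sm}; see also \cite{PS}. For an oriented rectifiable curve $c$, let $J_c$ be its unit tangent times arclength.

\begin{theorem}[Smirnov]\label{smirnov}
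Let $J$ be a finite $\R^D$-valued measure on $\R^D$ whose divergence is a finite measure. There are a divergence-free $J_0$ and a measure $\Lambda\ge0$ on simple curves of finite length such that
\[
J=J_0+\int J_c\,d\Lambda,\qquad|J|=|J_0|+\int|J_c|\,d\Lambda .
\]
The initial and final points are distributed as $(\dv J)_+$ and $(\dv J)_-$.
\end{theorem}

\subsection{Reflection as a motion along a chord}
For $x\in\Gamma$ define
\[
v(x,\xi,\p)=-\frac{\p\cdot n}{|\xi|}\Big(\frac\xi{|\xi|}+i\,\frac{\Pi_\xi n}{|\Pi_\xi n|}\Big)\quad\text{if }\xi\notin\R n,\qquad v=0\quad\text{if }\xi\in\R n .
\]
Fix $(x,\xi_\pa,\tau)\in\mathcal B$ and consider the chord $\xi^\eta=\xi_\pa+\eta n$, $|\eta|\le\eta_0$, of the unit ball.

If $\xi_\pa\neq0$, put $\omega=\xi_\pa/|\xi_\pa|$, $\theta=\arctan(\eta/|\xi_\pa|)$ and $E=E_\omega$. Let $V_\eta:E\to E_{\xi^\eta}$ be the unitary map which fixes $\{\omega,n\}^\perp$ and sends $n$ to $e^{-i\theta}T_\theta$. If $\xi_\pa=0$, put $E=E_n$ and $V_\eta=\mathrm{Id}$. Let $\tau_0$ be the orthogonal projection of $\tau$ on $E$.

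\begin{lemma}\label{chord}
For every unit vector $\p\in E$,
\[
\partial_\eta V_\eta\p=v(x,\xi^\eta,V_\eta\p),\qquad\int_{-\eta_0}^{\eta_0}|\partial_\eta V_\eta\p|\,d\eta\le C\eta_0 .
\]
Moreover $V_{\eta_0}V_{-\eta_0}^{-1}=R$ when $\eta_0>0$, and $\Pi_{\xi^\eta}\tau=V_\eta\tau_0$ when $\xi^\eta\ne0$.
\end{lemma}
\begin{proof}
The case $\xi_\pa=0$ is clear. Otherwise the differential equation follows from
\[
\partial_\theta(e^{-i\theta}T_\theta)=-e^{-i\theta}(\xi_\theta+iT_\theta),\qquad\frac{d\theta}{d\eta}=\frac{\cos\theta}{|\xi^\eta|},\qquad T_\theta\cdot n=\cos\theta .
\]
The total variation of $\theta$ is $2\arcsin\eta_0\le\pi\eta_0$. The formula for $R$ is \eqref{refl}. Finally, \eqref{relation} says that $\tau=\tau_\perp+c(n+i\omega)$ with $\tau_\perp\in\{\omega,n\}^\perp$, and $(n+i\omega)\cdot T_\theta=e^{-i\theta}$.
\end{proof}

\subsection{The scalar equation}
Let $F(t,x,\xi,\p)$ be real, smooth and compactly supported on $\R\times\R^{2d}\times\C^d$. For $|\xi|$ near $1$ put
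\[
a_F(t,x,\xi)=(d-1)\int_{S_\xi}F(t,x,\xi,\p)\,\p\p^*\,d\p ,
\]
and cut off in $|\xi|$. This is an admissible symbol, and $\langle\mu_t,a_F\rangle=\int F\,d\mu_t^\sharp$. By Lemma \ref{chord}, for $|\xi^\eta|$ near $1$,
\[
\langle a_F(t,x,\xi^\eta)\tau,\tau\rangle=(d-1)\int_{\p\in E,\,|\p|=1}F(t,x,\xi^\eta,V_\eta\p)\,|\langle\tau_0,\p\rangle|^2\,d\p .
\]
The right side is smooth along the whole chord, and $\langle(\mathcal Da_F)\tau,\tau\rangle$ is the mean of its derivative. Let $\nu^\sharp$ be the image of
\[
(d-1)|\langle\tau_0,\p\rangle|^2\,d\p\;\frac{\mathbf 1_{|\eta|\le\eta_0}\,d\eta}{2\eta_0}\;d\nu
\]
under $(t,x,\xi^\eta,V_\eta\p)$. The middle factor means $\delta_0$ when $\eta_0=0$. By Lemma \ref{chord}, $\int(1+|v|)\,d\nu^\sharp<\infty$. Equation \eqref{tr} for $a_F$ now reads
\begin{equation}\label{current}
\int\nabla F\cdot dJ=\Big[\int F\,d\mu_t^\sharp\Big]_{t_0}^{t_1},\qquad J=(1,\xi,0,0)\,\mathbf 1_I\,\mu_t^\sharp\,dt+(0,0,n,v)\,\nu^\sharp ,
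\end{equation}
where $\C^d$ is regarded as $\R^{2d}$.

\subsection{Construction of the rays}
We have $dJ/d|J|=(\beta_0,\beta_0\xi,\beta_1n,\beta_1v)$ with Borel functions $\beta_0,\beta_1\ge0$. Here $\beta_0=0$ unless $|\xi|=1$, and $\beta_1=0$ unless $x\in\Gamma$. Apply Theorem \ref{smirnov}. By \eqref{current}, $\Lambda$ is a probability, and its curves start at time $t_0$ with law $\mu^\sharp_{t_0}$ and end at time $t_1$ with law $\mu^\sharp_{t_1}$.

There is no cancellation in the decomposition. Hence almost every curve stays in $\supp|J|$, where $x\in\overline\Omega$, $|\p|=1$ and $\p\cdot\xi=0$. In the arclength parameter $s$ it satisfies, almost everywhere,
\begin{equation}\label{curve}
t'=\beta_0,\qquad x'=\beta_0\,\xi,\qquad\xi'=\beta_1\,n,\qquad\p'=\beta_1\,v .
\end{equation}
For the same reason, the time component of $J_0$ is the nonnegative measure $\beta_0|J_0|$. Testing $\dv J_0=0$ with the function $t$ shows that it vanishes. Therefore
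\begin{equation}\label{marg}
\int_I\int F\,d\mu_t^\sharp\,dt=\int\!\!\int F(c(s))\,t'(s)\,ds\,d\Lambda(c).
\end{equation}

Do this on all the intervals $[t_0+j,t_0+j+1]$, $j\in\mathbb Z$. The laws at common endpoints agree, so we may condition on the endpoints and concatenate. We obtain a random Lipschitz curve $c(s)$, $s\in\R$, solving \eqref{curve}, along which $t$ is nondecreasing and onto $\R$. Let $[s^-(t),s^+(t)]$ be the preimage of $t$, and put $\gamma(t)=(x,\xi,\p)(s^+(t))$. This path is right-continuous, and its left limits are the values at $s^-(t)$.

We check that $\gamma$ is a polarized ray. Both $s^\pm(t)$ are limits of points where $\beta_0>0$, so $|\xi|=1$ there. By \eqref{curve}, $dx=\xi\,dt$ and $d\xi=n\lambda$, where $\lambda$ is the image of $\beta_1ds$ under $t(s)$.

If $s^-(t)<s^+(t)$, then $\beta_0=0$ and $\beta_1>0$ almost everywhere in between. So $x\in\Gamma$ is fixed and $\xi$ runs through a full chord. Along it $\p$ solves the linear equation of Lemma \ref{chord}, and thus jumps by $R$.

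The remaining parameters $s$ produce the non-atomic parts of $d\p$ and $\lambda$. At the corresponding contact times $\xi$ is continuous, so $\xi\cdot n=0$ by \eqref{contact}, and $v=-(\p\cdot n)(\xi+in)$. This is \eqref{cont}.

By \eqref{marg}, $\gamma(t)$ has law $\mu_t^\sharp$ for almost every $t$. At time $t_0$ the point of concatenation has law $\mu_{t_0}^\sharp$. It satisfies $|\xi|=1$, so it is $\gamma(t_0^-)$ or $\gamma(t_0)$, and in both cases $\mathcal R$ maps it to $\gamma(t_0)$. Thus $\gamma(t_0)$ has law $\mathcal R_*\mu^\sharp_{t_0}$. By right-continuity, the laws at almost all times determine the laws at all times, so they do not depend on the choice of $t_0$. As $t_0$ is arbitrary, Proposition \ref{super} is proved, and with it Theorem \ref{egorov}.\qed

\section{Near a contact of infinite order}

We prove Theorem \ref{counter}. Two beams will merge, diffract along a flat part of the boundary, and split again in a different basis. That rays can branch at a smooth boundary goes back to Taylor \cite{T}. We need a version with flat facets, to which the method of images applies. Until the last subsection we work in a plane with coordinates $(s,y)$.

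\subsection{The wall}
For $j\ge j_0$, with $j_0$ large, put $\delta_j=(j!)^{-2}$ and $\sigma_j=j^5\delta_j$. Choose $\chi_j\in C_c^\infty((0,1);[0,1])$, equal to $1$ on $[j^{-2},1-j^{-2}]$, with $|\chi_j^{(i)}|\le C_ij^{2i}$. For $s\ge-\frac12$ set
\[
\phi(s)=\sum_{j\ge j_0}\sigma_j\,(s-1/j)\,\chi_j\big(j^5(s-1/j)\big),
\]
and extend $\phi$ symmetrically about $s=-\frac12$. It is smooth and vanishes on $[-1,0]$. The wall is $y=\phi(s)$. Its $j$th tooth has height at most $\delta_j$. It contains a segment $F_j$ of slope $\sigma_j$, which covers the heights from $j^{-2}\delta_j$ to $(1-j^{-2})\delta_j$.

Suppose that a trajectory moving to the right hits $F_j$ with slope in $[0,\sigma_j/2]$. It leaves with slope in $[1.4\sigma_j,2.1\sigma_j]$. Over the next two teeth this line has height $\asymp j^3\delta_j$. Now $\delta_{j-1}=j^2\delta_j$, while $F_{j-2}$ covers heights from $\asymp j^2\delta_j$ to $\asymp j^4\delta_j$. So the next contact is an interior point of $F_{j-2}$, and the argument repeats until the last tooth of that parity.

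Let $l\to\infty$ through multiples of $4$, and put $h=\delta_l^2$. Consider the horizontal trajectory leaving $s=0$ at height $Y\sqrt h$. For large $l$, locally uniformly in $Y$, it is reflected
\begin{equation}\label{sort}
\text{by }F_l,F_{l-2},\dots\ \text{ if }0<Y<1,\qquad\text{by }F_{l-1},F_{l-3},\dots\ \text{ if }Y>1 .
\end{equation}

Let $S_j$ be the reflection in the line of $F_j$. For $j=l$ or $l-1$, the successive segments of the trajectory are images of the horizontal line under $\mathrm{Id},S_j,S_{j-2}S_j,\dots$. Call the last of these isometries $G_j$. Then $G_j^{-1}G_{j+4}=S_{j+2}S_{j+4}$ is a rotation through $(2+o(1))\sigma_{j+2}$ which moves the origin by $O(\sigma_{j+2}/j)$. So in each of the two cases $G_j$ has a limit $G$, and with $\sigma=\sigma_{j+2}$,
\begin{equation}\label{rot}
G^{-1}G_j\text{ is a rotation through }-(2+o(1))\sigma\text{ and moves the origin by }o(\sigma).
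\end{equation}
Note that $\sigma/\sqrt h\to\infty$.

The partial products converge in the same way. The trajectories \eqref{sort}, followed for length $1$, thus converge to two \emph{arms} $\gamma_1',\gamma_2'$ issued from the origin. One is reflected by all even facets and the other by all odd ones. They have different slopes at every $s>0$, and different endpoints. Let $\gamma_1,\gamma_2$ be the symmetric arms on the left.

\subsection{The transverse profiles}
On $L^2(\R_+)$ let $U=e^{i\partial_Y^2/2}$, with the Dirichlet condition. Let $P$ be multiplication by $\mathbf 1_{(0,1)}$, and $P'=U^*PU$. The operator $PUP$ has a bounded nonzero kernel, so $PP'P$ is compact and nonzero. It does not have the eigenvalue $1$, because $U\psi$ is analytic when $\psi$ has bounded support.

Take a unit eigenvector $\psi_1$ with eigenvalue $\cos^2b$, $0<b<\pi/2$, and put $\psi_2=(1-P)P'\psi_1/(\cos b\sin b)$. Then $\psi_1,\psi_2$ are orthonormal and supported in $[0,1]$ and $[1,\infty)$ respectively. The same holds for
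\[
\psi_1'=U(\cos b\,\psi_1+\sin b\,\psi_2),\qquad\psi_2'=U(-\sin b\,\psi_1+\cos b\,\psi_2).
\]
For $c\in\R^2$ we have $U(c_1\psi_1+c_2\psi_2)=c_1'\psi_1'+c_2'\psi_2'$, where
\begin{equation}\label{mix}
c_1'=\cos b\;c_1+\sin b\;c_2,\qquad c_2'=-\sin b\;c_1+\cos b\;c_2 .
\end{equation}

We shall use the following approximation. Let $\Psi^0$ be an $L^2(\R)$ solution of $(i\partial_s+\frac12\partial_Y^2)\Psi^0=0$ on a unit interval, and choose $C_c^\infty$ functions within $O(\epsilon)$ of its two end values. Then there is a smooth $\Psi$, with compact support in $Y$ and equal to these functions near the two ends, such that
\begin{equation}\label{approx}
\|\Psi-\Psi^0\|_{L^2_{s,Y}}+\|(i\partial_s+\tfrac12\partial_Y^2)\Psi\|_{L^2_{s,Y}}=O(\epsilon).
\end{equation}
To obtain it, join the two Schwartz solutions with these end values by a fixed partition of unity in $s$. Then freeze $s$ on very short intervals at the ends, and cut off at large $|Y|$. Odd data give an odd $\Psi$.

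Approximate $\psi_1,\psi_1'$ by elements of $C_c^\infty(0,1)$, and $\psi_2,\psi_2'$ by elements of $C_c^\infty(1,\infty)$. With these end values, apply \eqref{approx}
\begin{itemize}
\item on $[-1,0]$, to the odd solution starting from $c_1\psi_1+c_2\psi_2$, linearly in $c$;
\item on $[0,1]$, to the whole-line solution starting from $\psi_i'$, for $i=1,2$;
\item on $[-2,-1]$, to the whole-line solution ending at $\psi_i$, for $i=1,2$.
\end{itemize}
At the outer ends $s=1$ and $s=-2$, choose end values $a(Y)e^{i\vartheta(Y)}$ with $a,\vartheta\in C_c^\infty$ real; such functions are dense in $L^2$. Continue $\Psi$ independently of $s$ beyond these ends. To each profile associate the beam
\[
v=h^{-1/4}\re\big(e^{is/h}\Psi(s,y/\sqrt h)\big).
\]
By \eqref{approx}, $\|(-h^2\Delta-1)v\|_{L^2}\le C\epsilon h+O_\epsilon(h^2)$ on the corresponding interval.

\subsection{Folding and closing the beams}
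Consider the $i$th beam on $[0,1]$. Cut its support along the preimages of the successive facets in \eqref{sort}. Transplant the pieces by $\mathrm{Id},S_j,S_{j-2}S_j,\dots$, and add them with alternating signs.

For small $s$ the horizontal lines of the support are among those in \eqref{sort}. The rest of the support is a tube of width $O_\epsilon(\sqrt h)$. Its image converges to a part of $\gamma_i'$ with finitely many reflections, all transversal and interior to facets. So for large $l$ the pieces lie above the wall and touch it only on the facets. Near a facet the sum has the form $v-v\circ S$, so it is smooth and vanishes on the facet. No point is covered by more than two pieces, so the bound on the residual persists. Treat the left beams symmetrically.

Near $s=1$ the beam vanishes on the curves $s=h(\frac\pi2+\pi p-\vartheta(y/\sqrt h))$, $p\in\mathbb Z$. We end it on one of them. By \eqref{rot} we can choose $p$, with $\pi ph\to1$, so that the image of this curve under $G^{-1}G_j$ is a graph $s=1+\psi(y)$ over $(-3\sigma,-\sigma)$ with
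\[
|\psi^{(i)}|\le C_\epsilon\sigma^{2-i},\qquad i=0,1,2 .
\]
The beam meets the graph only where $y=-(2+o(1))\sigma$. Multiply $\psi$ by a cutoff at scale $\sigma$, supported in $(-3\sigma,-\sigma)$ and equal to one near $-2\sigma$. Its $C^{1,\alpha}$ norm is then at most $C_\epsilon\sigma^{1-\alpha}$.

Take $\epsilon=1/k$, and let $l=l_k$ increase so fast that these intervals are disjoint, $C_{1/k}\sigma^{1/k}\le2^{-k}$, and the residuals are $O(h/k)$. The sum over $k$ of the cut-off functions is $C^{1,\alpha}$ for all $\alpha<1$. The image under $G$ of a short piece of the corresponding graph is a mirror at the end of the arm, which serves for every large $k$.

Complete the wall and the four mirrors to the boundary of a bounded planar domain $D$, so that the arms stay in $\overline D$ and have no other contact. Add the middle beam, restricted to $y>0$, and the four folded beams with coefficients $c_1,c_2,c_1',c_2'$. They match at $s=-1$ and $s=0$. We obtain functions $v_k^c\in H^2\cap H_0^1(D)$, linear in $c$, with $\|(-h_k^2\Delta-1)v_k^c\|=o(h_k)$.

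\subsection{The Stokes quasi-modes}
Let $\Omega\subset\R^2\times\R^{d-2}_z$ be a bounded domain of the same regularity which coincides with $D\times\{|z|<1\}$ over $|z|<1$. Since $d-2\ge2$, there are real divergence-free fields $V_1,V_2\in C_c^\infty(\{|z|<1\};\R^{d-2})$ which are linearly independent near $0$. The fields
\[
u_k=\big(0,\;0,\;v_k^{(1,0)}V_1(z)+v_k^{(0,1)}V_2(z)\big)
\]
are divergence-free, and $(-h_k^2\Delta-1)u_k=o(h_k)$. After normalization they are quasi-modes.

Away from the reflection points and from $s=-1,0$, each beam is a sum of two plane waves concentrating on a segment, with transverse mass given by \eqref{approx}. The mass over an interval of $s$ of length $\delta$ is $O(\delta)+o(1)$. So, if $l_k$ grows fast enough, the norms of the $u_k$ have a positive limit and $\mu$ is as follows. It is carried by the middle segment and the four arms, run in both directions, with zero $z$-velocity. Its density with respect to arclength times $dz$ is a positive constant times
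\[
V_iV_i^T\ \text{ on }\gamma_i,\qquad V_1V_1^T+V_2V_2^T\ \text{ on the segment},\qquad V_i'V_i'^T\ \text{ on }\gamma_i',
\]
where $V_1',V_2'$ are obtained from $V_1,V_2$ by \eqref{mix}.

Suppose that \eqref{pure} holds. Almost surely, for almost all $t$, the ray lies on these five pieces and $\p(t)$ is in the range of $M$. Hence $z$ is constant. So is $\p$, because it is orthogonal to the $(s,y)$-plane, which contains $n$ and $\xi$.

With positive probability the ray is on the middle segment at time $0$, with $V_1(z),V_2(z)$ independent. The wall is almost horizontal, so $\dot s$ cannot change sign before a mirror is reached. The ray therefore runs along both a left arm and a right arm. Thus $\p$ is proportional to some $V_i(z)$ and to some $V_j'(z)$. This contradicts \eqref{mix}, since $0<b<\pi/2$. Theorem \ref{counter} is proved.\qed

\section*{A. Proof of Lemma \ref{geom}}

(1) Let $X$ be smooth with $X\cdot n\ge\frac12$. From $d(\xi\cdot X(x))=(X\cdot n)\lambda+O(1)dt$ we get $\lambda(I)\le C(1+|I|)$ for every ray. Let $\rho$ be a limit of points of rays contained in $F$. After translations in time, we may take these points to be $(x_j(0),\xi_j(0))$.

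By Helly's theorem, along a subsequence $x_j\to x$ locally uniformly, $\xi_j\to\tilde\xi$ pointwise, and $\lambda_j\to\lambda$ weakly. Since $n$ is continuous, the right-continuous version of $(x,\tilde\xi)$ is a ray in $F$. The vectors $\tilde\xi(0^-),\tilde\xi(0),\tilde\xi(0^+)$ have length one, and their successive differences are nonnegative multiples of $n$ (zero if $x(0)\in\Omega$). One of the differences must vanish, so $\rho$ lies on this ray.

(2) Near $\Gamma$ put $\eta=\xi\cdot\nabla y(x)$. Then $\dot y=\eta$ and $d\eta=\lambda-\kappa\,dt$. By \eqref{contact}, $\lambda^c$ is carried by the times at which $y=\eta=0$. The non-atomic part of $d\eta$ vanishes on the level set $\{\eta=0\}$ \cite[Proposition 3.92]{AFP}. This gives the formula.

(3) In the interior the ray is straight, and a transversal reflection is isolated. It remains to examine a time $t_0$ with $y=\eta=0$. The vector $\xi_\pa=\xi-\eta\nabla y$ satisfies
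\[
d\xi_\pa=(\kappa\nabla y-\eta\,\nabla^2y\,\xi)\,dt .
\]
Since $\nabla^2y\,\nabla y=0$, the functions $\kappa=-\nabla^2y(\xi_\pa,\xi_\pa)$ and $\eta^2=1-|\xi_\pa|^2$ are Lipschitz in $t$, and $\frac d{dt}\eta^2=-2\kappa\eta$.

If $\kappa(t_0)<0$, then $y$ is strictly convex near $t_0$. The contact is isolated and the ray is straight, as required at a diffractive point.

If $\kappa(t_0)=0$, the equation for $\eta^2$ gives $\eta=O(|t-t_0|^2)$. If $\kappa(t_0)>0$, the function $E=\frac12\eta^2+\kappa y$ satisfies $|\dot E|=|\dot\kappa|y\le CE$, so it vanishes near $t_0$. In these two cases $\xi$ is differentiable at $t_0$ with $\dot\xi=\kappa n$, which is the gliding vector field.\qed

\section*{B. Construction of the weight}

The jet $(0,n)$ on $\Gamma$ satisfies Whitney's compatibility conditions of order $1+\alpha$. Its Whitney extension \cite[Chapter VI]{St} is a function $\rho\in C^{1,\alpha}(\R^d)$, smooth off $\Gamma$, with $\rho=0$ and $\nabla\rho=n$ on $\Gamma$, and $|\nabla^2\rho|\le Cy^{\alpha-1}$. In $\Omega$ we have $\rho=y+O(y^{1+\alpha})$. After a modification away from $\Gamma$, $\rho\asymp y$ in $\Omega$.

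Let $r=\rho*\varphi_h+C_0h$, where $\varphi_h$ is a mollifier supported in the ball of radius $h$ and $C_0$ is large. The first two properties in \eqref{weight} are immediate. The third follows from the H\"older continuity of $\nabla\rho$ where $y\le2h$, and from the bound on $\nabla^2\rho$ elsewhere.

\end{document}
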